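\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\BBC{{\mathbb C}}
\newcommand\Der{\operatorname{Der}}
\newcommand\GL{\operatorname{GL}}
\newcommand\pdeg{\operatorname{pdeg}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\begin{document}

\title{A short proof that reflection arrangements are hereditarily free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite complex reflection group with reflection arrangement
$\CA$. Orlik and Terao conjectured that the restriction of $\CA$ to any
intersection of its hyperplanes is free. Hoge and R\"ohrle completed the
proof by machine calculations, the largest of which concerns a hyperplane
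of $G_{34}$. That is the one proper restriction to which Abe's Division
Theorem does not apply. We settle it by hand, by reading the degrees of
$G_{33}$ modulo $3$. Together with the Division Theorem and the
characteristic polynomials tabulated by Orlik and Solomon, this gives a
short proof of the whole conjecture, with no Gr\"obner bases, no induction
tables and no coordinates for any exceptional group.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite reflection group on a complex vector space $V$, and
write $\CA = \CA(W)$ for the set of its reflecting hyperplanes. By a theorem
of Terao \cite{terao}, $\CA$ is free. Each member $X$ of the intersection
lattice $L(\CA)$ carries a restricted arrangement $\CA^X$, and $\CA$ is
\emph{hereditarily free} if all of these are free. The purpose of this note
is to simplify the proof of the following result, conjectured by Orlik and
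Terao \cite[Conj.~6.90]{OT} and established by Hoge and R\"ohrle \cite{HR}.

\begin{theorem}
\label{main}
Let $W$ be a finite complex reflection group and $\CA = \CA(W)$.
Then $\CA^X$ is free for every $X \in L(\CA)$.
\end{theorem}

The original proof is spread over several sources. Orlik and Terao treated
the infinite series in \cite[\S 6.4]{OT}, the exceptional restrictions of
dimension $3$ in \cite[App.~D]{OT}, and the Coxeter groups in \cite{OT93}.
For Weyl groups there is also a Lie theoretic proof by Douglass
\cite{douglass}. Four restrictions in $G_{33}$ and $G_{34}$ remained, and
Hoge and R\"ohrle computed their modules of derivations in
\textsf{SINGULAR}. Three of these calculations took less than two minutes
each. The fourth, for a hyperplane of $G_{34}$, took two days.

Abe's Division Theorem \cite{abe} later made it possible to deduce freeness
from a divisibility of characteristic polynomials. R\"ohrle \cite{roehrle}
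showed that, for irreducible $W$, repeated use of it reaches every $\CA^X$
with $X \ne V$, except when $X$ is a hyperplane of $G_{34}$. His argument
builds on the classification of the inductively free restrictions, and thus
on the calculations in \cite{AHR} and \cite{BC}. The shortest earlier route
to Theorem~\ref{main} that we know combines the Division Theorem with the
two-day calculation from \cite{HR}.

Our main contribution, Lemma~\ref{lem:g34}, replaces that calculation by an
elementary argument. The six basic derivations of $G_{34}$ satisfy one linear
relation on a reflecting hyperplane. Its coefficients are invariants of
$G_{33}$ whose degrees are prime to $3$. Only two of the five degrees of
$G_{33}$ are prime to $3$, and this allows us to shorten the relation to two
terms. Dividing by one of the two coefficients then yields the missing basis
element.

For the other exceptional restrictions we follow Abe and R\"ohrle in using
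the Division Theorem. We read the required divisibilities directly from the
tables of Orlik and Solomon \cite{OS82}, \cite{OS83}, so inductive freeness
is not needed. No case of Theorem~\ref{main} is quoted other than $X = V$ and
$\dim X \le 2$. The proof does still depend on these tables and on the
Shephard--Todd classification. It is not the uniform proof asked for in
\cite{HR}.

Section~2 states the results that we quote, and Section~3 contains the proof.

\section{Preliminaries}

\subsection{Hyperplane Arrangements}

Let $\CA$ be a finite set of linear hyperplanes in $V = \BBC^\ell$. We call
the members of $L(\CA)$ \emph{flats}. For a flat $X$, put
$\CA_X = \{H \in \CA \mid X \subseteq H\}$ and
$\CA^X = \{X \cap H \mid H \in \CA \setminus \CA_X\}$.
The characteristic polynomial of $\CA$ is
$\chi(\CA,t) = \sum_{X} \mu(V,X)\, t^{\dim X}$, where $\mu$ is the M\"obius
function of $L(\CA)$.

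Write $S = \BBC[V] = \BBC[x_1, \ldots, x_\ell]$ and
$D_i = \partial/\partial x_i$. Choose a linear form $\alpha_H$ with kernel
$H$ for each $H \in \CA$, and let $Q(\CA)$ be the product of these forms.
Then $\CA$ is \emph{free} if
\[
D(\CA) = \{\theta \in \Der(S) \mid
\theta(\alpha_H) \in \alpha_H S \text{ for all } H \in \CA\}
\]
is a free $S$-module. We write $\pdeg \theta = p$ if all $\theta(x_i)$ are
homogeneous of degree $p$. The degrees of a homogeneous basis of $D(\CA)$ are
the \emph{exponents} of $\CA$. We abbreviate $\det(\theta_j(x_i))$ to
$\det(\theta_1, \ldots, \theta_\ell)$.

We use the following standard facts.

\begin{itemize}
\item[(A)] If $\theta_1, \ldots, \theta_\ell \in D(\CA)$, then $Q(\CA)$
divides $\det(\theta_1, \ldots, \theta_\ell)$. The $\theta_i$ form a basis of
$D(\CA)$ exactly when the quotient is a non-zero constant (Saito's criterion)
\cite[Prop.~4.12, Thm.~4.19]{OT}.
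\item[(B)] For $H \in \CA$, each $\theta \in D(\CA)$ induces a derivation
$\bar\theta$ of $\BBC[H] = S/\alpha_H S$, and $\bar\theta \in D(\CA^H)$
\cite[Prop.~4.44]{OT}.
\item[(C)] Arrangements in dimension at most $2$ are free. A product of
arrangements is free if and only if its factors are. If $\CA$ is free, then
so is $\CA_X$ for every flat $X$
\cite[Ex.~4.20, Prop.~4.28, Thm.~4.37]{OT}.
\end{itemize}

We also need the Division Theorem, which holds for arbitrary arrangements.

\begin{theorem}[{Abe \cite[Thm.~1.1]{abe}}]
\label{thm:div}
Let $H \in \CA$. If $\CA^H$ is free and $\chi(\CA^H,t)$ divides
$\chi(\CA,t)$, then $\CA$ is free.
\end{theorem}

\subsection{Reflection Arrangements}
\label{ssect:refl}

Let $W \subseteq \GL(V)$ be a finite reflection group and $\CA = \CA(W)$. Fix
a $W$-invariant Hermitian inner product on $V$. The ring $S^W$ is a
polynomial ring on $\ell$ homogeneous \emph{basic invariants}, whose only
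common zero is $0$. Their degrees are the \emph{degrees} of $W$. If $W$ is
irreducible, then its centre consists of scalars, and its order is the
greatest common divisor of the degrees \cite[\S 3]{springer}.

We use Terao's theorem in the following form: $D(\CA)$ has a basis of
homogeneous $W$-invariant derivations, and their degrees are the coexponents
of $W$; see \cite{terao} and \cite[\S 6.3, Thm.~6.60]{OT}. The members of
such a basis are called \emph{basic derivations}.

The pointwise stabilizer $W_X$ of a flat $X$ is a reflection group with
arrangement $\CA_X$ \cite[Thm.~6.25]{OT}. Such subgroups are called
\emph{parabolic}, and the \emph{type} of $X$ is the type of $W_X$. For each
exceptional group, the orbits of flats, the inclusions between them and the
polynomials $\chi(\CA^X,t)$ were tabulated by Orlik and Solomon \cite{OS82},
\cite{OS83}; see \cite[App.~C]{OT}. These data concern only the lattice
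$L(\CA)$ and the action of $W$ on it. Table~\ref{table} reproduces the
entries to which we apply Theorem~\ref{thm:div}.

Finally, we record some facts about two groups; see \cite{ST} and
\cite[App.~B, Table~C.17]{OT}.

\begin{itemize}
\item The group $G_{33}$ has degrees $4, 6, 10, 12, 18$, and its reflections
have order $2$. It is a parabolic subgroup of $G_{34}$.
\item The group $G_{34}$ has degrees $6, 12, 18, 24, 30, 42$ and coexponents
$1, 13, 19, 25, 31, 37$. It permutes its $126$ reflecting hyperplanes
transitively, and $|\CA^H| = 85$ for each such hyperplane $H$.
\end{itemize}

\section{Proof of Theorem \ref{main}}

A restriction of a product is a product of restrictions. So by (C) we may
assume that $W$ is irreducible. By Terao's theorem and (C), only flats with
$3 \le \dim X < \ell$ need attention, and this disposes of all groups of rank
at most $3$.

The theorem also passes from $W$ to its parabolic subgroups. Indeed, for
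flats $Z \subseteq X$ we have $(\CA_Z)^X = (\CA^X)_Z$, which by (C) is free
whenever $\CA^X$ is. Hence $E_6$ and $E_7$ are covered by $E_8$, and $G_{33}$
is covered by $G_{34}$. By the classification \cite{ST}, we are left with the
infinite series and the seven groups
\begin{equation}
\label{eq:groups}
F_4,\quad H_4,\quad G_{29},\quad G_{31},\quad G_{32},\quad G_{34},\quad E_8.
\end{equation}

The argument for the infinite series is known \cite[\S 6.4]{OT}, and we
include it for completeness. The case $r = 1$ accounts for the symmetric
groups.

\begin{lemma}
\label{lem:series}
Theorem \ref{main} holds for $W = G(r,p,\ell)$.
\end{lemma}

\begin{proof}
Consider the arrangements in $\BBC^n$ defined by
\[
Q = x_1 \cdots x_k \prod_{i<j} (x_i^r - x_j^r), \qquad 0 \le k \le n.
\]
They include $\CA(W)$. Restricting to one of the hyperplanes amounts to
substituting $x_i = 0$, or $x_i = \zeta x_j$ with $\zeta^r = 1$. Up to a
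scalar, every other linear factor involving $x_i$ then becomes a coordinate
or a factor that is already present. Thus the family is closed under
restriction, up to renumbering the coordinates, and it suffices to show that
its members are free.

Put $\delta_m = \sum_i x_i^{mr+1} D_i$ for $m \ge -1$, and
$g = x_1 \cdots x_k (x_1 \cdots x_n)^{r-1}$. The derivations
$g\delta_{-1}, \delta_0, \ldots, \delta_{n-2}$ have polynomial coefficients.
Each of them sends $x_i$ into $x_i S$ for $i \le k$, and sends
$x_i - \zeta x_j$ to a polynomial that vanishes where $x_i = \zeta x_j$.
Their determinant is
\[
g\,(x_1 \cdots x_n)^{1-r} \det\bigl(x_i^{(j-1)r}\bigr)_{i,j} = \pm Q,
\]
so they form a basis by (A).
\end{proof}

\begin{lemma}
\label{lem:table}
Let $W$ be one of the groups \eqref{eq:groups}, and let $X$ be a flat with
$3 \le \dim X < \ell$. If $X$ is not a hyperplane of $G_{34}$, then $\CA^X$
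is free.
\end{lemma}

\begin{proof}
Each row of Table~\ref{table} lists types $T_p, T_{p-1}, \ldots, T_2$ and
integers $b_1, \ldots, b_p$. According to \cite[App.~C]{OT}, a flat $Y$ of
type $T_j$ has dimension $j$ and satisfies
\[
\chi(\CA^Y,t) = (t - b_1) \cdots (t - b_j),
\]
and for $j \ge 3$ it contains a flat $Z$ of type $T_{j-1}$. Then
$Z \in \CA^Y$, we have $(\CA^Y)^Z = \CA^Z$, and $\chi(\CA^Z,t)$ divides
$\chi(\CA^Y,t)$. Starting from dimension $2$, Theorem~\ref{thm:div} shows
that all restrictions in the row are free.

Every orbit allowed in the lemma occurs in the table. There are two for
$F_4$, one for each other group of rank $4$, six for $G_{34}$, and twenty for
$E_8$.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
$W$ & $T_p,\ T_{p-1},\ \ldots,\ T_2$ & $b_1, \ldots, b_p$ \\
\hline
$F_4$ & $A_1,\ A_1\tilde A_1$ & $1, 5, 7$ \\
 & $\tilde A_1,\ A_1\tilde A_1$ & $1, 5, 7$ \\
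$H_4$ & $A_1,\ A_1^2$ & $1, 11, 19$ \\
$G_{29}$ & $A_1,\ A_1^2$ & $1, 9, 11$ \\
$G_{31}$ & $A_1,\ A_1^2$ & $1, 13, 17$ \\
$G_{32}$ & $C(3),\ C(3)^2$ & $1, 7, 13$ \\
\hline
$G_{34}$ & $A_1^2,\ A_1^3,\ A_1^2A_2$ & $1, 13, 19, 23$ \\
 & $A_2,\ A_1A_2,\ A_1^2A_2$ & $1, 13, 16, 19$ \\
 & $A_3,\ A_1A_3$ & $1, 11, 13$ \\
 & $G(3,3,3),\ A_1G(3,3,3)$ & $1, 7, 13$ \\
\hline
$E_8$ & $A_1,\ A_1^2,\ A_1^3,\ A_1^4,\ A_1^3A_2,\ A_1^2A_2^2$
 & $1, 7, 11, 13, 17, 19, 23$ \\
 & $A_2,\ A_1A_2,\ A_1^2A_2,\ A_1^3A_2,\ A_1^2A_2^2$
 & $1, 7, 11, 13, 14, 17$ \\
 & $A_3,\ A_1A_3,\ A_1^2A_3,\ A_1A_2A_3$ & $1, 7, 9, 11, 13$ \\
 & $A_2^2,\ A_1A_2^2,\ A_1^2A_2^2$ & $1, 7, 11, 11$ \\
 & $A_4,\ A_1A_4,\ A_1^2A_4$ & $1, 7, 8, 9$ \\
 & $D_4,\ A_1D_4,\ A_2D_4$ & $1, 5, 7, 11$ \\
 & $A_2A_3,\ A_1A_2A_3$ & $1, 7, 9$ \\
 & $A_5,\ A_1A_5$ & $1, 5, 7$ \\
 & $D_5,\ A_1D_5$ & $1, 5, 7$ \\
\hline
\end{tabular}
\medskip
\caption{Chains of flats. Each step removes the largest root of the
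characteristic polynomial. Here $C(3)$ is cyclic of order $3$.}
\label{table}
\end{table}

We come to the remaining case. The polynomials $a_i$ in the next proof
generate what Abe and Murai call the residue ideal of $\CA$ along $H$. They
show that, for free $\CA$, the restriction $\CA^H$ is free if and only if
this ideal has projective dimension at most $1$ \cite[Thm.~1.2]{AM}. Steps 1
and 2 determine the ideal. Step 3 is an explicit instance of their criterion,
which we prove directly.

\begin{lemma}
\label{lem:g34}
Let $W = G_{34}$ and $H \in \CA$. Then $\CA^H$ is free with exponents
$1, 13, 19, 25, 27$.
\end{lemma}

\begin{proof}
Let $K$ be a parabolic subgroup of type $G_{33}$, and let $L$ be the line
that it fixes pointwise. All degrees of $K$ and of $W$ are even. So some
$z \in K$ acts as $-1$ on $L^\perp$, and $-1 \in W$. Then $-z \in W$ is a
reflection with hyperplane $L^\perp$. By transitivity we may take
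$H = L^\perp$. Thus $K$ acts on $H$ as $G_{33}$, and
\[
\BBC[H]^K = \BBC[f_4, f_6, f_{10}, f_{12}, f_{18}], \qquad \deg f_d = d.
\]

Let $\theta_1, \ldots, \theta_6$ be basic derivations of $W$, of degrees
$1, 13, 19, 25, 31, 37$. By (B), they induce $K$-invariant elements
$\bar\theta_i$ of $D(\CA^H)$. By (A), there are $a_i \in \BBC[H]$ with
\begin{equation}
\label{eq:minors}
(-1)^i \det(\bar\theta_1, \ldots, \bar\theta_{i-1}, \bar\theta_{i+1},
\ldots, \bar\theta_6) = a_i\, Q(\CA^H).
\end{equation}
Cramer's rule gives
\begin{equation}
\label{eq:relation}
a_1\bar\theta_1 + \cdots + a_6\bar\theta_6 = 0.
\end{equation}
Each $a_i$ is homogeneous of degree $126 - \pdeg\theta_i - 85$. So
$a_1, \ldots, a_6$ have degrees
\[
40,\ 28,\ 22,\ 16,\ 10,\ 4.
\]

\emph{Step 1: each $a_i$ is $K$-invariant and lies in the ideal
$(f_4, f_{10})$.}
Let $s \in K$ be a reflection, and let $Y$ be its fixed hyperplane in $H$.
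Since $s$ is also a reflection in $W$, we have $Y \in \CA^H$. Write
$Q(\CA^H) = \alpha_Y P$. As $s$ permutes the other hyperplanes of $\CA^H$, it
multiplies $P$ by a scalar. This scalar is $1$, because $s$ fixes $Y$
pointwise and $P|_Y \ne 0$. Hence $s$ changes the sign of $Q(\CA^H)$. It also
changes the sign of the determinant in \eqref{eq:minors}, since the
$\bar\theta_j$ are invariant and $\det s = -1$. So $s$ fixes $a_i$, and
therefore $a_i \in \BBC[H]^K$.

Every monomial in $f_6, f_{12}, f_{18}$ has degree divisible by $3$, whereas
$\deg a_i \equiv 1 \pmod 3$. Thus $a_i \in (f_4, f_{10})$.

\emph{Step 2: $(a_5, a_6) = (f_4, f_{10})$.}
Since $W$ is transitive on its $126$ hyperplanes, we have the following.
\begin{itemize}
\item[$(*)$] If the common zero set of some polynomials in $S$ of degree less
than $126$ is $W$-stable and contains $H$, then these polynomials are zero.
\end{itemize}

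We first deduce that $a_i \ne 0$, for every choice of basic derivations. View
the five $\theta_j$ with $j \ne i$ as $W$-invariant vector fields on $V$. The
set of points at which they are linearly dependent is $W$-stable. It is the
zero set of the $5 \times 5$ minors of their coefficient matrix, which have
degree $126 - \pdeg\theta_i < 126$. The fields are tangent to $H$, so if
$a_i = 0$, then this set contains $H$. By $(*)$ all the minors vanish, which
is impossible for members of a basis.

In particular, $a_6$ is a non-zero invariant of degree $4$, and we may take
$f_4 = a_6$. Next, let $F \in S^W$ be a basic invariant of degree $6$. By
$(*)$ we have $F|_H \ne 0$, and we may take $f_6 = F|_H$. Since $a_5$ is an
invariant of degree $10$,
\[
a_5 = c f_{10} + c' f_6 a_6 \qquad \text{for some } c, c' \in \BBC.
\]
Replacing $\theta_6$ by $\theta_6 + c'F\theta_5$ gives another set of basic
derivations. By \eqref{eq:minors}, this replaces $a_5$ by
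$a_5 - c' f_6 a_6 = c f_{10}$, which must again be non-zero. Hence $c \ne 0$,
and $(a_5, a_6) = (f_4, f_{10})$.

\emph{Step 3: a basis.}
The polynomials $a_5$ and $a_6$ are coprime. For, a non-constant common
factor would be homogeneous and would divide $f_4$ and $f_{10}$. As
$\dim H = 5$, it would share a zero other than $0$ with
$f_6, f_{12}, f_{18}$, and this would be a zero of all five basic invariants.

By Steps 1 and 2, we can write $a_i = u_i a_5 + v_i a_6$ for $i \le 4$, with
$u_i, v_i \in \BBC[H]$ homogeneous of the appropriate degrees. Define
elements of $D(\CA^H)$ by
\[
\xi = \bar\theta_5 + \sum_{i=1}^4 u_i\bar\theta_i, \qquad
\xi' = \bar\theta_6 + \sum_{i=1}^4 v_i\bar\theta_i.
\]
Then \eqref{eq:relation} becomes $a_5\xi + a_6\xi' = 0$. By coprimality,
there is a derivation $\eta$ of $\BBC[H]$ with $\xi = a_6\eta$ and
$\xi' = -a_5\eta$. Its degree is $31 - 4 = 27$. For each $Y \in \CA^H$, the
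form $\alpha_Y$ divides both $a_6\eta(\alpha_Y)$ and $a_5\eta(\alpha_Y)$, and
hence it divides $\eta(\alpha_Y)$. So $\eta \in D(\CA^H)$. Finally,
\[
a_6 \det(\bar\theta_1, \ldots, \bar\theta_4, \eta)
= \det(\bar\theta_1, \ldots, \bar\theta_4, \xi)
= \det(\bar\theta_1, \ldots, \bar\theta_5)
= a_6\, Q(\CA^H).
\]
Since $a_6 \ne 0$, it follows from (A) that
$\bar\theta_1, \ldots, \bar\theta_4, \eta$ is a basis of $D(\CA^H)$.
\end{proof}

Lemmas \ref{lem:series}, \ref{lem:table} and \ref{lem:g34} cover all cases
left by the reductions at the start of this section. This proves
Theorem~\ref{main}.

\end{document}
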